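# Hyper-Kähler manifolds of known type and dimension at least four have no maximal involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billi, Fu, Grossi and Kharlamov proved that manifolds of K3$^{[n]}$-type, $n\ge2$, have no holomorphic or anti-holomorphic involution attaining equality in the Smith inequality. They asked about the other known deformation types. We prove the same statement for all of them: generalized Kummer type in every dimension $\ge4$, OG6 and OG10. We also show that every maximal *smooth* involution of a manifold of any of the four types acts on $H^2$ as $\pm\mathrm{id}$.

## 1. Introduction

A smooth involution $\sigma$ of a closed manifold $X$ satisfies the Smith inequality
$$\dim H^*(X^\sigma,\mathbb F_2)\le \dim H^*(X,\mathbb F_2).$$
It is *maximal* if equality holds. A maximal involution acts trivially on $H^*(X,\mathbb F_2)$ [tD, III.4.16].

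By a hyper-Kähler manifold we mean a compact irreducible holomorphic symplectic manifold. The known deformation types of dimension $2n\ge4$ are K3$^{[n]}$, Kum$_n$, OG6 ($n=3$) and OG10 ($n=5$). Maximal real K3 surfaces exist, and Fu [Fu] asked whether there are higher-dimensional examples.

**Previous results.** The best results known to me are the following.

- Kharlamov and Răsdeaconu [KR] showed that the Hilbert square of a maximal real K3 surface is never maximal.
- Billi, Fu, Grossi and Kharlamov [BFGK] excluded all non-trivial maximal holomorphic and anti-holomorphic involutions in type K3$^{[n]}$. They also excluded the symplectic ones in type OG6.
- In type OG10 there are no non-trivial symplectic involutions [GGOV].

The types Kum$_n$, OG6 and OG10 are posed as an open question in [BFGK, §8.2]. We settle all three.

**Theorem A.** *Let $X$ be a hyper-Kähler manifold of dimension $2n\ge4$ and of type K3$^{[n]}$, Kum$_n$, OG6 or OG10. Every finite group of holomorphic and anti-holomorphic automorphisms of $X$ acts faithfully on $H^2(X,\mathbb F_2)\oplus H^{2n}(X,\mathbb F_2)$. In particular, $X$ has no maximal real structure and no non-trivial maximal holomorphic involution.*

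The main step concerns only the cohomology ring. Put $H^j=H^j(X,\mathbb Z)/\mathrm{torsion}$ and $H=\bigoplus_j H^j$.

**Theorem B.** *Let $X$ be as in Theorem A, and let $\sigma$ be an automorphism of the graded ring $H$. Suppose that $\sigma$ has finite order on $H^2$ and acts trivially on $H^2/2H^2$ and on $H^{2n}/2H^{2n}$. Then $\sigma=\pm\mathrm{id}$ on $H^2$. In particular, every maximal smooth involution of $X$ acts on $H^2(X,\mathbb Z)$ as $\pm\mathrm{id}$.*

Theorem B is new also in type K3$^{[n]}$. The most general statement in [BFGK, §8.1] assumes that $\sigma$ is a monodromy operator, preserves the Hodge structure and is anti-symplectic. We assume none of this.

We make no claim about deformation types not yet discovered. A classification of hyper-Kähler fourfolds with $b_2\ge5$ has recently been announced (see the introduction of [FWZ]). Granting it, both theorems hold for all such fourfolds.

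**Method.** As in [BFGK], we look for a non-trivial action modulo 2. Their proof uses Nakajima operators and Markman's description of $H^4$. We use two different obstructions.

- In types K3$^{[n]}$ and Kum$_n$, the singular fibres of a Lagrangian fibration give a half-integral polynomial in degree-two classes that is an integral class (§3).
- In O'Grady's types, a 2-adic logarithm forces a certain element of the Looijenga–Lunts–Verbitsky algebra to be integral. Intersection numbers of Lagrangian submanifolds contradict this (§4).

Automorphisms acting trivially on $H^2$ are treated in §5.

## 2. Preliminaries

Let $L=H^2$, with the Beauville–Bogomolov–Fujiki form. The Fujiki relation is
$$\int x^{2n}=c\,\frac{(2n)!}{2^n n!}\,(x,x)^n .$$
The data are as follows [Bea1, Rap]. Here $U$ is the hyperbolic plane, and $E_8$ and $A_2$ are negative definite.

| type | $L$ | $c$ |
|---|---|---|
| K3$^{[n]}$ | $U^3\oplus E_8^2\oplus\langle-2m\rangle$, $m=n-1$ | $1$ |
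| Kum$_n$ | $U^3\oplus\langle-2m\rangle$, $m=n+1$ | $n+1$ |
| OG6 | $U^3\oplus\langle-2\rangle^2$ | $4$ |
| OG10 | $U^3\oplus E_8^2\oplus A_2$ | $1$ |

We write $e_i,f_i$ for the standard basis of the $i$-th copy of $U$. Cup product embeds $\mathrm{Sym}^nL_{\mathbb Q}$ in $H^{2n}_{\mathbb Q}$ [Ver].

Let $\Gamma$ be the group of graded ring automorphisms of $H$. By the Fujiki relation, its elements preserve the form on $L$ up to sign. The sign is $+$, because the signature is $(3,b_2-3)$ and $b_2\neq6$. Hence they also preserve $\int$. Let $N$ be the normal subgroup of $\Gamma$ acting trivially on $H^2/2H^2$ and $H^{2n}/2H^{2n}$.

**Transvections.** For an isotropic vector $e$ of an even lattice and $a\perp e$, put
$$E_{e,a}(x)=(x,e)a-(x,a)e,$$
$$t(e,a)=\exp E_{e,a}:\ x\longmapsto x+(x,e)a-(x,a)e-\tfrac12(a,a)(x,e)e .$$
This is an integral isometry, and
$$t(e,a+b)=t(e,a)t(e,b),\qquad t(e,e)=1,\qquad g\,t(e,a)g^{-1}=t(ge,ga)$$
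for every isometry $g$. If $e$ and $a$ are eigenvectors of an isometric involution $\sigma$ with opposite eigenvalues, then $\sigma$ anticommutes with $E_{e,a}$. Therefore
$$t(e,a)\,\sigma\,t(e,a)^{-1}\sigma^{-1}=t(e,2a).\tag{1}$$

Let $O^+(L)$ be the group of isometries preserving the orientation of maximal positive subspaces. We use two known results.

**Monodromy.** *In types K3$^{[n]}$ and Kum$_n$, every element of $O^+(L)$ of determinant 1 acting trivially on $L^\vee/L$ is a monodromy operator* [Mar1; Mar2, Thm 1.4]. *In types OG6 and OG10, every element of $O^+(L)$ is a monodromy operator* [MR; Ono, Thm 5.4]. These isometries therefore lift to $\Gamma$. In particular, all transvections of $L$ lift.

**Eichler's criterion** [GHS, Prop. 3.3]. *In an even lattice $M$ containing $U^2$, the orbit of a primitive vector $x$ under the group generated by transvections is determined by $(x,x)$ and the class of $x/\mathrm{div}(x)$ in $M^\vee/M$.* Here $\mathrm{div}(x)$ is the positive generator of $(x,M)$.

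We also need a 2-adic version. Call a vector $x$ of a $\mathbb Z_2$-lattice $M$ *unimodular* if $(x,M)=\mathbb Z_2$.

**Lemma 2.1.** *Let $M=U\oplus M_0$ be an even $\mathbb Z_2$-lattice with $M_0\supset U$. Let $e,f$ be the standard basis of the first summand. The group generated by the $t(e,a)$ and $t(f,a)$, $a\in M_0$, is transitive on unimodular vectors of any given square.*

*Proof.* Write $x=re+sf+y$ with $y\in M_0$. Then $t(f,a)$ acts by
$$(r,s,y)\mapsto\bigl(r,\ s-(y,a)-\tfrac12r(a,a),\ y+ra\bigr),$$
and $t(e,a)$ acts symmetrically. If $r$ and $s$ are even, choose $a$ with $(y,a)$ odd; this makes $s$ a unit.

If $s$ is a unit, the $t(e,a)$ fix $s$ and move $y$ to any vector of $M_0$. Since $(x,x)=2rs+(y,y)$ and $M_0$ represents all of $2\mathbb Z_2$, we can arrange $r=1$. Symmetrically, if $r$ is a unit we can arrange $s=1$. Then $t(e,-y)$ takes $x$ to $f+\frac12(x,x)e$. ∎

**Setup for Theorem B.** Let $\sigma\in N$ have finite order on $L$. On $L$ we have $\sigma^2\equiv1 \pmod 4$, so $\sigma^2=1$ by Minkowski's lemma. The projectors $(1\pm\sigma)/2$ are integral on $L$. So $L$ is the orthogonal sum of the eigenlattices:
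$$L=L^+\oplus L^- .\tag{2}$$
In §3 and §4 we assume that **both summands are non-zero** and derive a contradiction. Since only the ring $H$ matters, we may choose $X$ freely in its deformation class.

## 3. Theorem B in types K3$^{[n]}$ and Kum$_n$

### 3.1. An integral class

**Proposition 3.1.** *There are an orthogonal decomposition $L=M\oplus\mathbb Z\delta$, with $M$ unimodular and $(\delta,\delta)=-2m$, and a primitive isotropic $e\in M$, such that*
$$e^n\notin2H^{2n},\qquad w_0:=e^{n-1}\Bigl(\frac e2-\frac{\delta}{2m}\Bigr)\in H^{2n}.$$

For $n=2$, such classes are known from the descriptions of $H^4$ in [QW] and [KM]. In type K3$^{[2]}$ they are the classes used in [BFGK].

*Proof.* We choose the following models.

- In type K3$^{[n]}$, let $S\to C=\mathbb P^1$ be an elliptic K3 surface with a section. Put $k=n$, $X=S^{[k]}$ and $\mathbb P=C^{(k)}$.
- In type Kum$_n$, let $S=C\times C'\to C$ be a product of elliptic curves, with section $C\times0$. Put $k=n+1$. Let $X\subset S^{[k]}$ and $\mathbb P\subset C^{(k)}$ be the fibres over $0$ of the sum maps.

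In both cases $\mathbb P\cong\mathbb P^n$ is a complete linear system of degree $k$ on $C$. The natural map $\Pi:S^{[k]}\to C^{(k)}$ restricts to $\pi:X\to\mathbb P$. The section of $S\to C$ induces a section of $\pi$.

Let $D\subset S^{[k]}$ be the irreducible divisor of non-reduced subschemes. We have the standard decomposition $L=H^2(S,\mathbb Z)\oplus\mathbb Z\delta$, with $2\delta=[D]|_X$. Let $h$ be the hyperplane class of $\mathbb P$. Then $e=\pi^*h$ corresponds to the fibre class of $S\to C$, which is primitive and isotropic. The class $e^n$ has degree 1 on the section of $\pi$, so $e^n\notin 2H^{2n}$.

Let $\Delta_C\subset C^{(k)}$ be the discriminant divisor. Its local equation is $\prod(z_i-z_j)^2$, taken over pairs of colliding points, where $z$ is a local coordinate on $C$. Off $D$ the points can be ordered locally, so the equation of $\Pi^*\Delta_C$ is locally a square there.

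Near a general point of $D$, the length-two part of the subscheme has ideal $(z^2+a_1z+a_2,\ w-b_0-b_1z)$, in local coordinates $(z,w)$ on $S$. There both $D$ and $\Pi^*\Delta_C$ have equation $a_1^2-4a_2$. Hence
$$\Pi^*\Delta_C=D+2D'$$
for an effective divisor $D'$.

The intersection $\Delta=\Delta_C\cap\mathbb P$ is the dual variety of a rational or elliptic normal curve, so it is an irreducible hypersurface. A general line in $\mathbb P$ defines a simply branched cover $C\to\mathbb P^1$ of degree $k$, and meets $\Delta_C$ transversally at the branch points. So $\Delta$ is reduced, of degree $2k+2g(C)-2=2m$. It follows that $[D']|_X=me-\delta$.

Since $\Delta$ is irreducible, $H^{2n-2}(\Delta,\mathbb Z)\cong\mathbb Z$, and $h^{n-1}|_\Delta$ is $2m$ times a generator. Every irreducible component $Y$ of $D'|_X$ maps into $\Delta$. Thus $e^{n-1}|_Y$ is divisible by $2m$, and so is $e^{n-1}[Y]$. Summing with multiplicities gives $e^{n-1}(me-\delta)\in2mH^{2n}$. ∎

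### 3.2. The contradiction

Put
$$\Lambda=L\otimes\mathbb Z_2,\qquad P=(H^{2n}\cap\mathrm{Sym}^nL_{\mathbb Q})\otimes\mathbb Z_2\ \subset\ \mathrm{Sym}^n(L\otimes\mathbb Q_2).$$
Let $G\subset O(\Lambda)$ be the stabilizer of $P$. Let $G_1$ be the normal subgroup of $G$ acting trivially on $\Lambda/2\Lambda$ and $P/2P$. Then $-1\in G_1$. Also $\sigma\in G_1$, because $P$ is saturated in $H^{2n}\otimes\mathbb Z_2$.

Take the three copies of $U$ inside $M$. The group $G$ is closed and contains all transvections of $L$. So it contains $t(e_i,a)$ and $t(f_i,a)$ for every $a\in\Lambda$ orthogonal to $e_i$ and $f_i$. By Lemma 2.1, $G$ is transitive on unimodular isotropic vectors.

The group $\Lambda^\vee/\Lambda$ is a non-trivial cyclic 2-group, generated by $\delta/(2m)$.

**Lemma 3.2.** *Suppose $\tau\in G_1$ fixes a vector $x\in\Lambda^\vee$ whose class generates $\Lambda^\vee/\Lambda$. Then no unimodular isotropic vector $e$ satisfies $\tau e=-e$.*

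*Proof.* Suppose one does. After conjugating in $G$, we may assume that $e$ is the vector of Proposition 3.1. Write $x=-j\delta/(2m)+y$ with $j$ odd and $y\in\Lambda$. Then
$$w:=e^{n-1}\bigl(x+\tfrac12e\bigr)=jw_0+e^{n-1}y+\tfrac{1-j}2e^n\in P .$$
We have $w-(-1)^{n-1}\tau w=e^n$. The left side lies in $2P$, and the right side does not. ∎

By (2), $\Lambda=\Lambda^+\oplus\Lambda^-$. Since a cyclic 2-group is indecomposable, one summand is unimodular. Replacing $\sigma$ by $-\sigma\in G_1$ if necessary, assume it is $\Lambda^-$. Then $(\Lambda^+)^\vee$ contains a generator of $\Lambda^\vee/\Lambda$.

An even unimodular $\mathbb Z_2$-lattice has even rank, and contains $U$ if its rank is at least 4 [Nik, §1.8]. So Lemma 3.2 forces $\operatorname{rk}\Lambda^-=2$.

Then $\Lambda^+$ has rank at least 5 and cyclic discriminant group. Its Jordan decomposition has a unimodular summand of rank at least 4, so $\Lambda^+$ contains a unimodular isotropic vector. After conjugating $\sigma$ in $G$, we may assume that this vector is $e_1$.

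Let $\Lambda_0=\{e_1,f_1\}^\perp$ and
$$I=\{b\in\Lambda_0:\ t(e_1,2b)\in G_1\}.$$
This is a subgroup of $\Lambda_0$. It is stable under all elements of $G$ fixing $e_1$ and $f_1$.

The projection $e_1^\perp\to\Lambda_0$ embeds $\Lambda^-$ isometrically. So a primitive vector of $\Lambda^-$ projects to a unimodular vector $a\in\Lambda_0$, and $a\in I$ by (1).

Apply Lemma 2.1 to $\Lambda_0$, and put $s=(a,a)/2$. The subgroup $I$ contains $f_2+se_2$ and $f_2+se_2+e_3$. So it contains $e_3$, and then $e_2$ by the same lemma. Thus $\alpha^2\in G_1$, where $\alpha=t(e_1,e_2)$.

Let $\beta=t(f_2,f_1)$. Both $\alpha$ and $\beta$ are the identity on $\{e_1,f_1,e_2,f_2\}^\perp$. On each of the planes with bases $(e_2,f_1)$ and $(-e_1,f_2)$ they act by
$$\alpha=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\beta=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
They generate a copy of $SL_2(\mathbb Z)$ in $G$, in which $\beta^{-1}$ is conjugate to $\alpha$. Hence $G_1$ contains
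$$\tau=\alpha^2\cdot(\beta^{-1}\alpha^2\beta)\cdot\beta^{-2}=(\alpha^2\beta^{-1})^2=\begin{pmatrix}-1&0\\0&-1\end{pmatrix}.$$
This element negates $e_1$ and fixes $\delta/(2m)$, contradicting Lemma 3.2. This proves Theorem B in types K3$^{[n]}$ and Kum$_n$. ∎

## 4. Theorem B in types OG6 and OG10

### 4.1. Models and Lagrangian classes

In type OG10, let $S$ be a K3 surface with $\mathrm{Pic}(S)=\mathbb Z\theta$, where $\theta$ is ample and $\theta^2=2$. In type OG6, let $S$ be the Jacobian of $y^2=x^5-1$. This is a simple abelian surface. Let $\theta\subset S$ be the curve, embedded using the point at infinity.

In both cases, if $2\theta$ is numerically the sum of two non-zero effective classes, then both are numerically $\theta$. Indeed, on a simple abelian surface an effective class $\xi\neq0$ has $\xi^2\ge2$. By the Hodge index theorem $\xi\cdot\theta\ge2$, with equality only for $\xi\equiv\theta$.

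Consequently $\theta$ is generic for the Mukai vector $v=2(0,\theta,-2)$. Let $Y$ be the moduli space of semistable sheaves with vector $v$ in the K3 case, and a fibre of its isotrivial Albanese map in the abelian case. The blow-up $\nu:X\to Y$ of the reduced singular locus is of type OG10 or OG6 respectively [LS; PR1, Thm 1.6]. It is an isomorphism over the stable locus.

In type OG6 we use two more facts.

- **(Q1)** [LS; MRS, §2]. There are 256 points of $Y$ of the form $[\mathcal F\oplus \mathcal F]$. The fibre of $\nu$ over each is a smooth quadric threefold $Q=LG(2,4)$. Near $Q$, the manifold $X$ is isomorphic to a neighbourhood of the zero section in $T^*Q=\mathrm{Sym}^2\mathcal U$, where $\mathcal U$ is the tautological bundle. The exceptional divisor $\Sigma$ corresponds to the degenerate symmetric tensors.
- **(Q2)** [PR2, §3]. There is an orthogonal decomposition $L=\nu^*H^2(Y,\mathbb Z)\oplus\mathbb Z\zeta$, with $2\zeta=[\Sigma]$ and $(\zeta,\zeta)=-2$.

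Call $(z,\ell)\in H^{2n}\times L^\vee$ a *test pair of degree $d$* if, for all $b\in L$,
$$\int b^nz=d\,(b,\ell)^n,\qquad\text{and}\qquad bz=0\ \text{ whenever }(b,\ell)=0 .$$
The group $\Gamma$ permutes the test pairs of degree $d$. So if $\ell$ occurs in one, every $O^+(L)$-translate of $\ell$ does too.

**Lemma 4.1.**

(a) *In both types there are a test pair $(z,\ell)$ of degree 1 and an isotropic $e'\in L$ with $(e',\ell)=1$.*

(b) *In type OG6, $([Q],\zeta/2)$ is a test pair of degree 2.*

*Proof.* (a) For $C\in|2\theta|\cong\mathbb P^n$, the sheaf $\mathcal O_C$ has Mukai vector $v$ and slope $\chi(\mathcal O_C)/(C\cdot\theta)=-1$. Its proper pure one-dimensional quotients are sheaves $\mathcal O_{C'}$ with $C'\equiv\theta$. They have slope $-1/2$, so $\mathcal O_C$ is stable.

In the abelian case all the $\mathcal O_C$ lie in one Albanese fibre, since a map from $\mathbb P^3$ to an abelian variety is constant. We take $Y$ to be that fibre.

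We thus obtain a section $s$ of the support morphism $\pi:X\to|2\theta|$. Let $h$ be the hyperplane class, and define $\ell$ by $s^*b=(b,\ell)h$. Take $z=s_*1$ and $e'=\pi^*h$. The class $e'$ is isotropic by the Fujiki relation.

(b) By (Q1), $\Sigma$ is cut out near $Q$ by the determinant. So $\mathcal O(\Sigma)|_Q=(\det\mathcal U)^2=\mathcal O_Q(-2)$. By (Q2), $b|_Q=(b,\zeta/2)\,h_Q$ for all $b\in L$, where $h_Q$ is the hyperplane class of $Q$. Finally $\int_Qh_Q^3=2$. ∎

### 4.2. An isotropic eigenvector

One of the lattices $L^\pm$, say $L'$, has signature $(p,q)$ with $p\in\{2,3\}$. By (2), its discriminant form is an orthogonal summand of that of $L$. So it is the discriminant form of one of the negative definite lattices $0$, $\langle-2\rangle$, $\langle-2\rangle^2$, $A_2$. Let $r\le2$ be the rank of that lattice.

Milgram's formula gives $q\equiv p+r\pmod 8$, hence $q\ge p+r$. Thus $L'$ is indefinite, and it is unimodular or has rank at least 5. In either case it contains a primitive isotropic vector $e$.

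The discriminant quadratic form of $L$ has no non-zero isotropic element. So all primitive isotropic vectors have divisibility 1, and by Eichler's criterion they form one $O^+(L)$-orbit. We may therefore choose the decomposition in the table so that $e=e_1$. Put $f=f_1$ and $L_0=\{e,f\}^\perp$.

The vector $e'$ of Lemma 4.1(a) lies in the same orbit. Hence there is a class $x_0$ with
$$x_0\in H^{2n},\qquad\int e^nx_0=1.\tag{3}$$

Choose a primitive vector $a'$ in the other eigenlattice, and let $a$ be its projection to $L_0$. Then $a'-a\in\mathbb Ze$, so $t(e,a)=t(e,a')$. By (2), $e$ and $a'$ are independent modulo 2. Therefore
$$a\notin2L_0.\tag{4}$$

### 4.3. The Looijenga–Lunts–Verbitsky algebra

Let $\mathfrak g\subset\mathrm{End}(H_{\mathbb Q})$ be the Lie algebra generated by the Lefschetz operators and their duals. We use the following facts [LL; Ver; GKLR, §2].

- $\mathfrak g\cong\mathfrak{so}(V)$, where $V=(L\oplus U)_{\mathbb Q}$.
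- The semisimple part of its degree-zero subalgebra is $\mathfrak{so}(L_{\mathbb Q})$. It acts on $H_{\mathbb Q}$ by derivations, extending the standard action on $L_{\mathbb Q}$.
- $\mathfrak g_{\mathbb C}$ contains the operator acting on $H^{p,q}$ by $p-q$.

By [GKLR, Thm 1.2], the decomposition into absolutely irreducible $\mathfrak g$-modules is
$$H_{\mathbb Q}=V_{(n)}\oplus R,\qquad R=\begin{cases}\wedge^3V\oplus V^{135}\oplus\mathbb Q^{240}&\text{(OG6)},\\ V_{(2,2)}&\text{(OG10)}.\end{cases}\tag{5}$$
Here $V_{(n)}$ is the subring generated by $L_{\mathbb Q}$, and $V_{(2,2)}\subset\wedge^2V\otimes\wedge^2V$. This decomposition was applied to automorphisms in type OG10 in [BGGG].

For $b\in L_0$, let $E_b$ denote $E_{e,b}\in\mathfrak{so}(L_{\mathbb Q})$ acting on $H_{\mathbb Q}$. These are commuting nilpotent derivations, linear in $b$.

The next lemma is a standard Hodge–Riemann finiteness argument.

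**Lemma 4.2.** *If $g\in\Gamma$ acts on $L$ as $t(e,b)$, then $g=\phi\exp E_b$, where $\phi$ has finite order and commutes with $\mathfrak g$.*

*Proof.* The map $\phi=g\exp(-E_b)$ is a graded ring automorphism of $H_{\mathbb Q}$ that is trivial on $L$. It commutes with all Lefschetz operators and with the grading, hence with $\mathfrak g$.

So $\phi$ preserves the Hodge and Lefschetz decompositions, and the positive definite Hodge–Riemann form of a Kähler class. Thus it is semisimple with eigenvalues of modulus 1. Since it commutes with $E_b$, its characteristic polynomial is that of $g$, which is integral. By Kronecker's theorem $\phi$ has finite order. ∎

Put $\mathcal H=H^{2n}\otimes\mathbb Z_2$.

**Lemma 4.3.** *The operator $E_a$ preserves $\mathcal H$.*

*Proof.* Let $u\in\Gamma$ lift $t(e,a)$. The commutator $g=u\sigma u^{-1}\sigma^{-1}$ lies in $N$, and by (1) it acts on $L$ as $t(e,2a)$. By Lemma 4.2, $g^k=\exp(2kE_a)$ for some $k\ge1$.

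On $\mathcal H$ we have $g^2\equiv1\pmod4$. So the 2-adic series $\log(g^2)$ converges to an element of $4\,\mathrm{End}(\mathcal H)$. Now
$$k\log(g^2)=\log(g^{2k})=4kE_a .$$
Hence $E_a=\frac14\log(g^2)\in\mathrm{End}(\mathcal H)$. ∎

**Lemma 4.4.** *Let $b\in L_0$ and $x,y\in H^{2n}_{\mathbb Q}$, with $ey=0$. Then*
$$\int(E_b^nx)\,y=\frac1c\int e^nx\int b^ny,\qquad\int(E_b^jx)\,y=0\quad(j>n).$$

*Proof.* Define $\eta\in\mathfrak{so}(L_{\mathbb Q})$ by $\eta e=e$, $\eta f=-f$ and $\eta L_0=0$. Call its eigenvalues weights. Since $[\eta,E_b]=E_b$, the operator $E_b$ raises weights by 1.

By (5), the weights on $R$ lie in $[-1,1]$ in type OG6 and in $[-2,2]$ in type OG10. In both cases $E_b^nR=0$. Moreover, if $x\in R$, then $e^nx\in R\cap H^{4n}_{\mathbb Q}=0$. So all terms vanish for $x\in R$.

It remains to treat $x\in\mathrm{Sym}^nL_{\mathbb Q}$. We may assume that $x$ is a monomial in $e$, $f$ and a basis of $L_0$. Any element of $\mathrm{Sym}^nL_{\mathbb Q}$ of positive weight is divisible by $e$, so its product with $y$ is zero. As $x$ has weight at least $-n$, this proves the second formula.

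If $x\ne f^n$, its weight exceeds $-n$. Then the left side of the first formula vanishes for the same reason. The right side vanishes because $H^{4n}_{\mathbb Q}$ has weight 0.

Finally,
$$\exp(sE_b)f^n=\bigl(f+sb-\tfrac12s^2(b,b)e\bigr)^n,$$
so $E_b^nf^n\equiv n!\,b^n$ modulo $e$. The Fujiki relation gives $\int e^nf^n=c\,n!$. This proves the first formula for $x=f^n$. ∎

### 4.4. The contradiction in type OG6

Let $\zeta_1,\zeta_2$ generate the two summands $\langle-2\rangle$ of $L_0$. If $\zeta'\in L$ has square $-2$ and divisibility 2, then $\zeta'/2$ is congruent to $\zeta_1/2$ or $\zeta_2/2$ modulo $L$. By Eichler's criterion and the interchange of $\zeta_1$ and $\zeta_2$, all such vectors lie in the $O^+(L)$-orbit of $\zeta$.

Among them are the vectors $\zeta_i+2u$ with $u\in\{0,e_2,f_2,e_3,f_3\}$. Their halves span $L_0^\vee$. By (4), one of these halves, say $\ell$, has $(a,\ell)$ odd. Also $(e,\ell)=0$.

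Lemma 4.1(b) now gives $y\in H^6$ with $ey=0$ and $\int a^3y=2(a,\ell)^3$. By (3) and Lemma 4.4 with $c=4$,
$$\int(E_a^3x_0)\,y=\tfrac12(a,\ell)^3\notin\mathbb Z_2 .$$
This contradicts Lemma 4.3. ∎

### 4.5. The contradiction in type OG10

The lattice $L_0=U^2\oplus E_8^2\oplus A_2$ has odd discriminant and is spanned by roots, that is, vectors of square $-2$. So every vector of $L_0\setminus2L_0$ has odd product with some root.

By (4), there is a root $r\in L_0$ with $(a,r)$ odd. The reflection $s_r(x)=x+(x,r)r$ lies in $O^+(L)$ and fixes $e$. Lift it to $\gamma\in\Gamma$, and put
$$b=s_r(a)-a=(a,r)\,r .$$

*Both $E_b$ and $\exp E_b$ preserve $\mathcal H$.* The graded ring automorphism $\gamma$ normalizes $\mathfrak g$ and $\mathfrak{so}(L_{\mathbb Q})$, so $\gamma E_a\gamma^{-1}=E_{s_r(a)}$. Hence $E_b=\gamma E_a\gamma^{-1}-E_a$ preserves $\mathcal H$, by Lemma 4.3.

Next let $u=\phi\exp E_a\in\Gamma$ lift $t(e,a)$, as in Lemma 4.2. By Schur's lemma, $\phi$ is a scalar on each of $V_{(5)}$ and $V_{(2,2)}$. The automorphism $\gamma$ permutes the irreducible submodules and preserves $V_{(5)}$. So it preserves both summands and commutes with $\phi$. Therefore
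$$\exp E_b=\gamma u\gamma^{-1}u^{-1}\in\Gamma .$$

It follows that $\mathcal H$ is preserved by
$$T=(\exp E_b-1-E_b)E_b^3=\tfrac12E_b^5+\tfrac16E_b^6+\cdots .$$

*Choice of a test class.* Let $\ell$ be as in Lemma 4.1(a). Then $3\ell\in L\setminus2L$. Eichler's criterion in the first two copies of $U$ lets us move the component of $3\ell$ in these two copies into the second copy. So we may assume $3\ell\in L_0$.

Then $3\ell$ has odd product with some root of $L_0$. All roots of $L_0$ have divisibility 1, so they are equivalent under the group generated by transvections of $L_0$. We may therefore arrange that $(e,\ell)=0$ and $(r,\ell)$ is odd.

The corresponding test class $y\in H^{10}$ has $ey=0$, and $\int b^5y=(b,\ell)^5$ is odd. By (3) and Lemma 4.4 with $c=1$,
$$\int(Tx_0)\,y=\tfrac12(b,\ell)^5\notin\mathbb Z_2 .$$
This contradiction completes the proof of Theorem B. ∎

## 5. Proof of Theorem A

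Let $\mathrm{Aut}_0(X)$ be the group of holomorphic automorphisms acting trivially on $H^2$.

**Proposition 5.1.** *For $X$ as in Theorem A, the group $\mathrm{Aut}_0(X)$ acts faithfully on $H^{2n}/2H^{2n}$.*

In type Kum$_n$ this strengthens Oguiso's theorem that the action on rational cohomology is faithful [Ogu].

*Proof.* In a smooth family the groups $\mathrm{Aut}_0$ form a local system acting on the fibres [HT, Thm 2.1]. So it suffices to treat one manifold of each type. The group is trivial in types K3$^{[n]}$ [Bea2, Prop. 10] and OG10 [MW].

**Type Kum$_n$.** Take $S=C\times C'$ and $k=n+1$ as in §3. Then $\mathrm{Aut}_0(X)=S[k]\rtimes\{\pm1\}$, acting through $S$ [BNS]. We use two kinds of cycles, which for $n=2$ are studied in [HT].

For $t\in S[k]$, let $B_t\subset X$ be the $n$-dimensional variety of subschemes supported at $t$. For $t'\in C'[k]$, let $Z_{t'}\cong\mathbb P^n$ be the variety of points of $X$ that are subschemes of $C\times\{t'\}$.

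If $t\notin C\times\{t'\}$, these two varieties are disjoint. Otherwise they meet in one point. This point is the ideal $(z^k,w)$, where $z$ and $w$ are local coordinates on $C$ and $C'$ centred at $t$. A chart of $S^{[k]}$ at this point is given by the ideals
$$(z^k+a_1z^{k-1}+\dots+a_k,\ \ w-b_0-b_1z-\dots-b_{k-1}z^{k-1}).$$
In this chart
$$B_t=\{a_1=\dots=a_k=b_0=0\},\qquad Z_{t'}\subset\{b_0=\dots=b_{k-1}=0\}.$$
The tangent spaces meet only in $0$, so $B_t\cdot Z_{t'}=1$ in $X$.

Thus the class of $B_t$ modulo 2 determines the second coordinate of $t$. By symmetry it determines the first. So the classes $[B_t]$ are pairwise distinct in $H^{2n}/2H^{2n}$. Since $k\ge3$, the group $S[k]\rtimes\{\pm1\}$ permutes the points of $S[k]$ faithfully. The claim follows.

**Type OG6.** Take the model of §4.1. By [MW], $\mathrm{Aut}_0(X)=(S\times\widehat S)[2]$, acting on sheaves by translation and tensor product. Let $K\subset\mathrm{Aut}_0(X)$ be the kernel of the action on $H^6/2H^6$. It is normal in $\mathrm{Aut}(X)$.

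A sheaf $\mathcal F$ as in (Q1) is a line bundle on a translate of the curve $\theta$, and $S\times\widehat S$ acts freely on the set of such sheaves. So the quadrics $gQ$, $g\in K$, are pairwise disjoint. Each has self-intersection $\int_Qc_3(T^*Q)=-4$.

For $g\in K$, the operator $(1+g)/2$ preserves $H^6$. Multiplying these operators over an $\mathbb F_2$-basis of $K$ shows that
$$y=\frac1{|K|}\sum_{g\in K}[gQ]\in H^6 .$$
Since $\int y^2=-4/|K|$ is an integer, $|K|\le4$.

The curve $y^2=x^5-1$ has an automorphism $\rho$ of order 5 fixing the point at infinity. It acts on $S$ and preserves $\theta$. So it acts on the moduli space, preserves the Albanese fibre $Y$ containing the sheaves $\mathcal O_C$, and lifts to $X$.

On $S\times\widehat S$ we have $1+\rho+\dots+\rho^4=0$, so $\rho$ fixes no non-zero 2-torsion point. Conjugation by $\rho$ therefore permutes $K\setminus\{1\}$ in orbits of length 5. Together with $|K|\le4$, this gives $K=\{1\}$. ∎

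*Proof of Theorem A.* Let $g$ be a holomorphic or anti-holomorphic automorphism of finite order acting trivially on $H^2(X,\mathbb F_2)$ and $H^{2n}(X,\mathbb F_2)$. The group $H^j(X,\mathbb Z)\otimes\mathbb F_2$ injects into $H^j(X,\mathbb F_2)$ and surjects onto $H^j/2H^j$. So $g^*\in N$, and Theorem B gives $g^*=\pm\mathrm{id}$ on $H^2$.

An anti-holomorphic automorphism exchanges $H^{2,0}$ and $H^{0,2}$, so $g$ is holomorphic. It then preserves the Kähler cone, so the sign is $+$. Thus $g\in\mathrm{Aut}_0(X)$, and $g=\mathrm{id}$ by Proposition 5.1.

A maximal involution acts trivially on $H^*(X,\mathbb F_2)$. The statements about maximal involutions in Theorems A and B follow. ∎
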